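\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Bellman equations and obstacle problems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which measures can be data of a uniformly parabolic Bellman
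equation, with or without a measurable barrier. We prove that a positive,
pointwise doubling measure is admissible, up to a strictly positive density,
if and only if it is absolutely continuous with respect to the variation of
$(\partial_tv,D^2v)$ for functions $v$ for which these derivatives are
measures. The condition is the same for all control sets with nonempty
interior. If it fails, solutions with mollified data blow up. For measures on
hypersurfaces it becomes the summability of Jones' $\beta$-numbers. The proofs
combine controlled diffusions with harmonic analysis.
\end{abstract}

\section{Introduction}

Let $\T=\R^d/\mathbb Z^d$, $d\ge1$, and let $\mu$ be a bounded signed Borel
measure on $S_T=(0,T]\times\T$. Let $\A$ be a compact convex set of symmetric
$d\times d$ matrices, with nonempty interior, such that
$\Lambda^{-1}I\le a\le\Lambda I$ for $a\in\A$. Put
\[
F(X)=\max_{a\in\A}\tr(aX).
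\]
This paper is about the Cauchy problem
\begin{equation}\label{C}
\partial_tu+F(D^2u)=-\mu,\qquad u=0\ \text{ for }t>T,
\end{equation}
and, for a measurable barrier $h$, about the obstacle problem
\begin{equation}\label{O}
\max\{\partial_tu+F(D^2u)+\mu,\ h-u\}=0,\qquad u=0\ \text{ for }t>T.
\end{equation}
The part of $\mu$ on $\{T\}\times\T$ is the terminal condition. Examples are
Pucci's equation and the $G$-heat equation \cite{Peng}. The set $\A$ may be an
arbitrarily small neighbourhood of $I$, and the substitution $u\mapsto-u$ gives
the concave equations. We work on the torus to avoid boundary effects.

For operators in divergence form, measure data are well understood
\cite{BG,DPP,PPP}. The distinguished data are the soft measures, which vanish
on sets of zero parabolic capacity. They generate additive functionals of the
associated diffusion, and Klimsiak and Rozkosz \cite{KR} used this to solve
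semilinear obstacle problems with measurable barriers. Hessian equations have a
divergence structure and a potential theory of their own \cite{TW}.

Much less is known for Bellman equations. The classical theory covers data in
$L^{d+1}$ \cite{Kr1,Kr2}, and the exponent can be lowered slightly
\cite{FS,E}. Transmission problems, whose data are carried by a $C^{1,\alpha}$
interface, are treated in \cite{SS,JS}. The closest work is that of Dong and
Kitano \cite{DK}. They prove second order estimates for subsolutions of elliptic
equations, and construct on the torus the largest subsolution of a Pucci
equation with a nonnegative measure as datum. In our sign convention this is the
case $\mu\le0$, where zero is a supersolution and $\mu$ needs no restriction.
For the opposite sign we know of no earlier criterion for the solvability of
\eqref{C} with singular data.

Our aim is to find the class of measures that plays for \eqref{C} and \eqref{O}
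the role of the soft measures. By a solution we mean the least distributional
supersolution. This is justified by a dichotomy (Theorems \ref{dich} and
\ref{obst}): the classical solutions of the mollified, and penalized, problems
either converge to it or tend to $+\infty$ on an interval of times.

Let $\B$ be the class of functions $v$ such that $\partial_tv$ and $D^2v$ are
measures, and let $[v]$ be the sum of their variations. We call a positive
measure \emph{$\B$-diffuse} if it is absolutely continuous with respect to a
countable sum of measures $[v]$. It is easy to see that \eqref{C} can be solved
only if $\mu^+$ is $\B$-diffuse.

The main result (Theorem \ref{main}) is the converse. Suppose that $\mu\ge0$ is
$\B$-diffuse and pointwise doubling. Then, after a set of arbitrarily small
$\mu$-measure is removed, \eqref{C} has a bounded solution. Equivalently, there
is a density $g>0$ for which Krylov's estimate
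\begin{equation}\label{K}
\mathbb E\int_s^\infty(g\mu)_\eps(t,X_t)\,dt\le1
\end{equation}
holds for all small $\eps$ and all controlled processes
$dX_t=\sqrt{2\alpha_t}\,dB_t$ with $\alpha_t\in\A$. Here $(g\mu)_\eps$ is a
mollification of $g\mu$.

Thus the class of admissible data does not depend on $\A$, and it is not
determined by the size of the measure. Every measure $\nu(dt)\,dx$ is
admissible. On the other hand, a product of two Cantor measures of dimension
close to one, whose heat potential has a H\"older continuous gradient, causes
blow-up for every $\A$ (Example \ref{product}). For Lebesgue measure on a
parabolic Lipschitz graph we obtain an explicit criterion (Theorem \ref{graph}):
the $\beta$-numbers of the graph must be summable over scales. In the theory of
caloric measure the corresponding condition is quadratic \cite{LM}.

The difficulty in the converse is that $v\in\B$ need not be a supersolution.
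The absolutely continuous part of its Hessian is merely integrable and has no
sign, and a controller can concentrate the law of $X$ where this part is large.
We argue by duality. We prove that the densities of all controlled diffusions
form a set bounded in $\mu$-measure. To do so we test the Fokker--Planck
equation with $v$ mollified at a variable radius, which is chosen by a stopping
rule for the density. A minimax argument then produces $g$.

The results have three limitations. We do not know whether the doubling
hypothesis can be removed from the converse; it is used nowhere else. The
solution satisfies \eqref{C} almost everywhere, but for the singular parts we
claim only an inequality. As for reduced measures in semilinear equations
\cite{BMP}, part of $\mu$ may be lost in the limit. Finally, we treat one
barrier only.

\section{Preliminaries}

\subsection{Notation}

For $z=(t,x)$ and $z'=(t',x')$ put
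$\delta(z,z')=\max\{|t-t'|^{1/2},|x-x'|_\infty\}$. The open $\delta$-ball is
denoted by $Q_r(z)$. Objects on $\R\times\T$ are identified with periodic ones
on $\R^{1+d}$. We write $\nu^{ac}$ and $\nu^s$ for the Lebesgue decomposition of
a measure $\nu$, and $\|\nu\|$ for its total variation. The set of bounded
signed measures concentrated on $S_T$ is $\M$, and $\M^+$ is its positive cone.
We put $S=(0,\infty)\times\T$ and
\[
L_a=\partial_t+\tr(aD^2).
\]
The letter $\D$ stands for any of $\partial_t$, $\partial_i\partial_k$.

Fix an even function $0\le\rho\in C_c^\infty(Q_1(0))$ with integral one, positive
on $\overline{Q_{1/2}(0)}$. Put $\rho_r(t,x)=r^{-d-2}\rho(t/r^2,x/r)$ and
$f_r=f*\rho_r$. Unless stated otherwise, $c$ and $C$ depend only on $d$, $\A$
and $\rho$.

A measure $\mu\ge0$ is \emph{pointwise doubling} if
\[
\limsup_{r\to0}\frac{\mu(Q_{2r}(z))}{\mu(Q_r(z))}<\infty
\quad\text{for $\mu$-a.e. }z.
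\]
Lebesgue's differentiation theorem holds for such measures
\cite[Section 3.4]{HKST}. They include all measures that are absolutely
continuous with respect to a measure which is doubling on its support.

\subsection{The class $\B$}

Let $\B$ consist of all $v\in L^1(\R\times\T)$ that vanish outside a bounded
time interval and for which every $\D v$ is a bounded measure. Put
\[
[v]=|\partial_tv|+\sum_{i,k}|\partial_i\partial_kv|.
\]
We use the following standard facts.
\begin{enumerate}
\item[(B1)] $\nabla v\in L^1$. Hence $\D(\varphi v)-\varphi\,\D v\in L^1$ for
smooth $\varphi$.
\item[(B2)] (Poincar\'e's inequality.) Let $W$ be a box with spatial sides
comparable to $r$ and time side comparable to $r^2$. There is an affine function
$P$ of $x$ alone such that $\int_W|v-P|\le Cr^2[v](W)$.
\item[(B3)] (Slicing, \cite[Section 3.11]{AFP}.) The measures $\partial_tv$ and
$\partial_k(\partial_iv)$, and their variations, are the integrals of the
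corresponding one-dimensional objects over lines parallel to the $t$-axis and
the $x_k$-axis, respectively. In particular, $[v](N)=0$ if the projection of $N$
along each of the $d+1$ axes is Lebesgue null.
\end{enumerate}

\begin{definition}
A measure $\mu\in\M^+$ is \emph{$\B$-diffuse} if $\mu\ll\sum_k[v_k]$ for some
sequence $v_k\in\B$. It is \emph{$\B$-singular} if $\mu\perp[v]$ for every
$v\in\B$.
\end{definition}

Every $\mu\in\M^+$ is uniquely the sum of a $\B$-diffuse and a $\B$-singular
measure. To see this, choose the sequence $v_k$ that maximizes the mass of the
absolutely continuous part. Measures with a Lebesgue density are $\B$-diffuse.

\begin{lemma}\label{max}
If $v\in\B$, then $v^*(z)=\sup_{r\le1/2}|Q_r|^{-1}\int_{Q_r(z)}|v|$ is finite
$[v]$-a.e.
\end{lemma}

\begin{proof}
Fix one of the $d+1$ axes. The first derivative of $v$ along it is a bounded
measure. So the essential supremum of $|v|$ on lines parallel to it is an
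integrable function of the other variables. The maximal function of this
function dominates $v^*$ and is finite a.e. Hence the projection of
$\{v^*=\infty\}$ along the axis is null, and (B3) applies.
\end{proof}

The next lemma is a weak parabolic form of Alberti's rank-one theorem \cite{Al}.
The use of singular integrals for such statements is due to De Philippis and
Rindler \cite{DR}; see \cite{DGMV} for graded groups.

\begin{lemma}\label{sign}
There is $c_0>0$ with the following property. If $v\in\B$ and $\sigma=[v]^s$,
then there is a Borel function $\varsigma$ with values $\pm1$ such that
$\varsigma\,(L_av)^s\ge c_0\sigma$ for all $a\in\A$.
\end{lemma}

\begin{proof}
For a bounded measure $\nu$ on $\R^{1+d}$ put $\nu^\#=\sup_r|\nu_r|$. Then
$\lambda|\{\nu^\#>\lambda\}|\le C\|\nu\|$, and the left side tends to $0$ as
$\lambda\to\infty$ if $\nu\in L^2$. We claim that
\begin{equation}\label{reverse}
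\liminf_{\lambda\to\infty}\lambda|\{\nu^\#>\lambda\}|\ge c\|\nu^s\|.
\end{equation}
Up to a function in $L^2$ and a measure of arbitrarily small norm,
$\nu=\nu^1-\nu^2$, where $\nu^1,\nu^2\ge0$ are singular and have disjoint compact
supports. Consider the maximal dyadic parabolic boxes $Q$ with
$\nu^i(Q)>\lambda|Q|$. They carry $\nu^i$ and satisfy
$\nu^i(Q)\le2^{d+2}\lambda|Q|$, so their total volume is at least
$c\|\nu^i\|/\lambda$. They are uniformly small when $\lambda$ is large.
Therefore $(\nu^1-\nu^2)^\#\ge c\lambda$ on each of them. This gives
\eqref{reverse}.

Let $\varphi\ge0$ be smooth with small support, and regard $\varphi v$ as a
compactly supported function on $\R^{1+d}$. Put $\nu=L_a(\varphi v)$. Then
$\D(\varphi v)=\mathcal T\nu$, where $\mathcal T=\D L_a^{-1}$ is a parabolic
Calder\'on--Zygmund operator. The maximal operator
$\nu\mapsto(\mathcal T\nu)^\#$ is bounded on $L^2$ and of weak type $(1,1)$,
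uniformly in $a\in\A$; see \cite{FR} and \cite[Chapter I, \S\S5--7]{St}.
Splitting $\nu^{ac}$ into a function in $L^2$ and a function small in $L^1$, we
get
\[
\limsup_{\lambda\to\infty}\lambda|\{(\D(\varphi v))^\#>\lambda\}|\le C\|\nu^s\|.
\]
By \eqref{reverse} and (B1),
$\int\varphi\,d\sigma\le C\int\varphi\,d|L_av|^s$. Thus $\sigma\le C|L_av|^s$.

Write $(L_av)^s=\ell(z,a)\,\sigma$, with $\ell$ affine in $a$. Using a countable
dense subset of $\A$, we see that for $\sigma$-a.e. $z$ we have
$|\ell(z,a)|\ge1/C$ for all $a\in\A$. Since $\A$ is connected, the sign of
$\ell(z,a)$ does not depend on $a$.
\end{proof}

\section{Controlled diffusions}

\subsection{Densities}

Let $f$ be smooth with compact support. The problem
$\partial_tu+F(D^2u)=-f$, with $u=0$ for large $t$, has a unique classical
solution \cite{Kr2,W}. It is given by
\begin{equation}\label{value}
u(s,x)=\sup\mathbb E\int_s^\infty f(t,X_t)\,dt,\qquad
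X_t=x+\int_s^t\sqrt{2\alpha_\tau}\,dB_\tau,
\end{equation}
where the supremum is over all stochastic bases and all progressively
measurable $\A$-valued processes $\alpha$ \cite{Kr1}.

Let $\PP$ be the set of smooth functions $m>0$ on $\R\times\T$ such that
$\int_{\T}m(t,x)\,dx=1$ for all $t$ and
\begin{equation}\label{FP}
\partial_tm=\sum_{i,k}\partial_i\partial_k(a_{ik}m)
\end{equation}
for some smooth $a:\R\times\T\to\A$. Since $\A$ is convex and \eqref{FP} is linear
in $(m,am)$, the set $\PP$ is convex and stable under mollification. For
$m\in\PP$ put
\[
\bar m(z,r)=\frac1{|Q_r|}\int_{Q_r(z)}m,
\]
and note that $\bar m(z,r)\le(1+1/r)^d$. From now on $a_0\in\A$ is fixed.

\begin{lemma}\label{dual}
If $f$ is supported in $\{t>-1\}$, then the solution \eqref{value} satisfies
$\int_{\T}u(-1,x)\,dx\le\sup_{m\in\PP}\int mf$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By a partition of unity, choose a smooth $\A$-valued $a$ with
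$a=a_0$ for $t\le-1$ and $\tr(aD^2u)\ge F(D^2u)-\eta$ for $t\ge-1+\eta$. Let $m$
solve \eqref{FP} with $m=1$ for $t\le-1$. Integrating
$\frac d{dt}\int um\,dx=\int mL_au\,dx$ over $t>-1$ gives
$\int u(-1,x)\,dx\le\int mf+O(\eta)$.
\end{proof}

The following doubling property is due to Escauriaza \cite{E}, and in the
elliptic case to Bauman \cite{Ba}. We include a proof.

\begin{lemma}\label{doubling}
For all $m\in\PP$, $z$ and $r>0$ we have
$\int_{Q_{2r}(z)}m\le C\int_{Q_r(z)}m$.
\end{lemma}

\begin{proof}
Fix $x_0$ and put $\pi_t(R)=\int_{|x-x_0|_\infty<R}m(t,x)\,dx$. It suffices to
show that
\begin{equation}\label{slice}
\pi_t(2r)\le C\pi_s(r)\quad\text{if }|t-s|\le5r^2.
\end{equation}
The measures $m(t,x)\,dx$ evolve by the diffusion with generator
$\tr(a(t,x)D^2)$. The exponential martingale inequality gives, for $A\ge4$ and
$0\le t-s\le5R^2$,
\begin{equation}\label{tails}
\pi_t(2R)\le\pi_s(AR)+C\sum_{k\ge0}e^{-c4^kA^2}\pi_s(2^{k+1}AR).
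\end{equation}
For $A\ge1$ and $R^2/2\le t-s\le R^2$ we also have
\begin{equation}\label{spread}
\pi_t(R/2)\ge c_A\,\pi_s(AR).
\end{equation}
Indeed, scale to $R=1$, and let $\xi(\tau)$, $s\le\tau\le t$, run linearly from
the starting point to $x_0$. If $\kappa=\kappa(d,\Lambda,A)$ is large, the function
$e^{\kappa(\tau-s)}(\frac14-|x-\xi(\tau)|^2)_+^3$ is a subsolution for every $L_a$,
$a\in\A$. It\^o's formula gives \eqref{spread}.

Apply \eqref{spread} once with the parameter $A$. Then apply it with $A=1$ along
the radii $2^{-i}R$ and the times $t-4^{-i}R^2$, with a last step to time $t$.
This gives
\begin{equation}\label{chain}
\pi_t(r)\ge c_A'(r/R)^N\pi_{t-2R^2}(AR),\qquad r\le R,
\end{equation}
where $N>d$ does not depend on $A$.

Put $f(R)=\sup_{t-R^2\le s\le t}\pi_s(R)$, so that $f(R)\le(2R+2)^d$. Choose
$R\ge r$ such that $f(R')/R'^N\le2f(R)/R^N$ for all $R'\ge r$. By \eqref{tails},
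\[
f(R)\le\pi_{t-2R^2}(AR)+Cf(R)\sum_{k\ge0}e^{-c4^kA^2}(2^{k+1}A)^N.
\]
Fix $A$ so that the last term is at most $f(R)/2$. Then \eqref{chain} gives
$f(R)\le C(R/r)^N\pi_t(r)$. By the choice of $R$,
\begin{equation}\label{growth}
\pi_s(R')\le C(R'/r)^N\pi_t(r)\quad\text{for }R'\ge r,\ \ t-R'^2\le s\le t.
\end{equation}
This proves \eqref{slice} when $t\le s$. When $t>s$, use \eqref{tails} with $R=r$
and bound each term by \eqref{growth} with both times equal to $s$.
\end{proof}

\subsection{Densities on singular measures}

\begin{proposition}\label{stop}
There are constants $K\ge8$ and $C$ with the following property. Let $v\in\B$,
$\sigma=[v]^s$ and $\eta>0$. Then there are a measure $\theta\ge0$ with
$\|\theta\|\le\eta$ and a number $H$ such that
\begin{equation}\label{key}
\int\bar m(z,r(z))\,\sigma(dz)\le C\int\bar m(z,r(z))\,\theta(dz)+H
\end{equation}
for all $m\in\PP$ and all functions $r:\R\times\T\to(0,1/K]$ that are
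$1/K$-Lipschitz for $\delta$ and have $\inf r>0$.
\end{proposition}

\begin{proof}
Choose a smooth $\varphi$, $|\varphi|\le1$, close in $L^1(\sigma)$ to the function
$\varsigma$ of Lemma \ref{sign}. Put $V=\varphi v$. By (B1), and by splitting an
integrable function into a bounded part and a small part, we find $\theta$ with
$\|\theta\|\le\eta$ and a constant $H_0$ such that
\begin{equation}\label{V}
L_aV\ge c_0\sigma-\theta-H_0\,dz\quad(a\in\A),\qquad
[V]\le\sigma+\theta+H_0\,dz.
\end{equation}

The function $Kr$ is $1$-Lipschitz. So there is a locally finite smooth
partition of unity $\{\varphi_i\}$, subordinate to balls $Q_{Kr_i/10}(z_i)$ with
$r_i=r(z_i)$, that has bounded overlap and satisfies
\[
|\nabla\varphi_i|\le C(Kr_i)^{-1},\qquad|\D\varphi_i|\le C(Kr_i)^{-2}.
\]
These constants do not depend on $K$. On the $i$-th ball, $r/2\le r_i\le2r$. Put
$W=\sum_i\varphi_iV_{r_i}$. This is a smooth function with compact support.

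Fix $z$, write $r=r(z)$, and let $a\in\A$. Since $\sum\varphi_i=1$, at the point
$z$ we have
\[
L_aW=\sum_i\varphi_i(L_aV)_{r_i}
+\sum_i\Big((V_{r_i}-V_r)L_a\varphi_i
+2a\nabla\varphi_i\cdot\nabla(V_{r_i}-V_r)\Big).
\]
Mollification preserves affine functions of $x$. So by (B2),
\[
|V_{r_i}-V_r|(z)+r|\nabla(V_{r_i}-V_r)|(z)\le Cr^{-d}[V](Q_{2r}(z)).
\]
Together with \eqref{V} this yields
\begin{equation}\label{point}
L_aW(z)\ge r^{-d-2}\Big(c\,\sigma(Q_{r/4}(z))
-\frac CK\sigma(Q_{2r}(z))-C\theta(Q_{2r}(z))\Big)-CH_0.
\end{equation}

Take $a=a(z)$ from \eqref{FP} and multiply by $m$. Integrate over $I\times\T$,
where $I$ is a bounded interval containing the $1$-neighbourhood of the time
support of $v$. The left side gives zero. If $\delta(y,z)<2r(z)$, then $r(y)/r(z)$
lies in $[1/2,2]$. Hence, by Fubini's theorem,
\[
c\int\bar m\big(y,\tfrac18r(y)\big)\,\sigma(dy)
\le\frac CK\int\bar m(y,4r(y))\,\sigma(dy)
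+C\int\bar m(y,4r(y))\,\theta(dy)+CH_0|I|.
\]
By Lemma \ref{doubling}, the averages here are comparable to $\bar m(y,r(y))$,
with constants independent of $K$. For $K$ large we absorb the first term on the
right and obtain \eqref{key}.
\end{proof}

\begin{proposition}\label{tight}
If $\mu\in\M^+$ is pointwise doubling and $\B$-diffuse, then
\[
\lim_{\lambda\to\infty}\ \sup_{m\in\PP}\ \mu(\{m>\lambda\})=0.
\]
\end{proposition}

\begin{proof}
Since $|\{m>\lambda\}\cap S_T|\le T/\lambda$, the assertion holds for $\mu^{ac}$.
The measure $\mu^s$ is carried by countably many sets, on each of which
$\mu\ll\sigma=[v]^s$ for some $v\in\B$. At $\mu$-a.e. point of such a set,
$\liminf_{r\to0}\sigma(Q_r(z))/\mu(Q_r(z))>0$ by Lebesgue's theorem. Combining
this with pointwise doubling, we see that it suffices to estimate
$\mu(E\cap\{m>\lambda\})$ for a compact set $E$ such that
\begin{equation}\label{uniform}
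\mu(Q_{10Kr}(z))\le D\,\sigma(Q_r(z)),\qquad z\in E,\quad r\le r_1,
\end{equation}
for some $D,r_1>0$. Fix $\eta>0$ and take $\theta,H$ from Proposition \ref{stop}.

Let $m\in\PP$. For $z\in E$ put $r_*(z)=\sup\{r:\bar m(z,r)>\lambda\}$, with
$\sup\emptyset=0$. We take $\lambda\ge(1+K)^d$ so large, independently of $m$, that
$r_*\le\min\{r_1,1/(40K)\}$. If $m(z)>\lambda$, then $r_*(z)>0$. If $r_*(z)>0$,
then $\bar m(z,r_*(z))=\lambda$. For $0<r_0<1/K$ define
\[
r(z)=\frac1K\wedge\max\Big\{r_0,\ \frac{\dist(z,E)}K,\
\sup_{y\in E}\Big(r_*(y)-\frac{\delta(z,y)}K\Big)\Big\}.
\]
This function is admissible in Proposition \ref{stop}, and $r\ge r_*$ on $E$.

We first show that
\begin{equation}\label{upper}
\bar m(z,r(z))\le(2K)^{d+2}\lambda\quad\text{for all }z.
\end{equation}
This is clear if $r(z)=1/K$. Otherwise choose $y\in E$ with
$\delta(z,y)\le Kr(z)$. Then $r_*(y)\le2r(z)$, so $\bar m(y,2Kr(z))\le\lambda$.
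Since $Q_{r(z)}(z)\subset Q_{2Kr(z)}(y)$, \eqref{upper} follows.

Let $E'=\{z\in E:r_*(z)>r_0\}$. Call $z\in E'$ \emph{dominant} if
$r(z)\le2r_*(z)$. If $z\in E'$ is not dominant, there is $y\in E'$ with
$r_*(y)>2r_*(z)$ and $\delta(z,y)<Kr_*(y)$. Repeating this step, we reach after
finitely many steps a dominant $y$ with $\delta(z,y)<2Kr_*(y)$.

By the $5r$-covering lemma there are dominant points $y_i$, with $s_i=r_*(y_i)$,
such that the balls $Q_{2Ks_i}(y_i)$ are disjoint and the balls
$Q_{10Ks_i}(y_i)$ cover $E'$. On $Q_{s_i}(y_i)$ we have $s_i/2\le r\le3s_i$. So
on this ball $\bar m(z,r(z))\ge c\,\bar m(y_i,s_i)=c\lambda$, by Lemma
\ref{doubling}. By \eqref{uniform}, \eqref{key} and \eqref{upper},
\[
\mu(E')\le D\sum_i\sigma(Q_{s_i}(y_i))
\le\frac{CD}\lambda\int\bar m(z,r(z))\,\sigma(dz)
\le CD\Big(\eta+\frac H\lambda\Big).
\]
Letting $r_0\to0$, we get the same bound for $\mu(E\cap\{m>\lambda\})$. It is
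uniform in $m$. Now let $\lambda\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Cauchy problem}

\subsection{Solvability}

\begin{definition}
Let $\mu\in\M$. A locally integrable function $w$ on $(s,\infty)\times\T$ is a
\emph{supersolution} there if $w=0$ for $t>T$ and $-L_aw\ge\mu$ in the sense of
distributions for every $a\in\A$. The \emph{solution} of \eqref{C} is the least
supersolution in $S$, if there is one.
\end{definition}

The regularity statement of the next lemma, and the use of an extremal solution,
have elliptic precedents in \cite{DK}.

\begin{lemma}\label{necessary}
Let $w$ be a supersolution in $(s,\infty)\times\T$. Then every $\D w$ is a measure
there, and for a.e. $\tau>s$,
\begin{equation}\label{BH}
[w]((\tau,\infty)\times\T)\le C\Big(\int_{\T}w(\tau,x)\,dx+2\|\mu\|\Big).
\end{equation}
If $s\le0$, then $\mu^+$ is $\B$-diffuse, and $w$ remains a supersolution when
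the $\B$-singular part of $\mu^-$ is deleted.
\end{lemma}

\begin{proof}
The distribution $-L_aw-\mu$ is a positive measure. For a.e. $\tau$ its mass on
$\{t>\tau\}$ is $\int w(\tau,x)\,dx-\mu(\{t>\tau\})$. Since $\A$ has an interior
point, each $\D$ is a linear combination of operators $L_a$, $a\in\A$. This proves
\eqref{BH}. In particular $\chi(t)w\in\B$ for $\chi\in C_c^\infty(s,\infty)$.

Next, $\mu\le-L_aw\le C[w]$, so $\mu^+\le C[w]$. The $\B$-singular part of $\mu^-$
is carried by a set $N$ that is null for $[w]$, for $\mu^+$ and for the rest of
$\mu^-$. After the deletion, both sides of the required inequality vanish on
$N$, and nothing changes off $N$.
\end{proof}

Let $u^\eps$ denote the classical solution \eqref{value} with $f=\mu_\eps$.

\begin{theorem}\label{dich}
For $\mu\in\M$ exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{C} has a solution $u$. Moreover, $u^\eps\to u$ in
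$L^1_{loc}(S)$ and
\begin{equation}\label{ae}
(\partial_tu)^{ac}+F\big((D^2u)^{ac}\big)=-\mu^{ac}\quad\text{a.e. in }S.
\end{equation}
\item[\rm(ii)] There is no supersolution in $S$, and for some $s>0$ we have
$u^\eps\to+\infty$ in measure on $(0,s)\times\T$.
\end{enumerate}
Case {\rm(i)} occurs if $\mu\le0$. Case {\rm(ii)} occurs if $\mu^+$ is not
$\B$-diffuse. The $\B$-singular part of $\mu^-$ has no effect on the solution.
\end{theorem}

\begin{proof}
Let $U\nu$ be the solution of $-L_{a_0}U\nu=\nu$ that vanishes for large $t$. Then
$\|U\nu(t)\|_{L^1}\le\|\nu\|$. Since $U$ is convolution with a locally integrable
kernel, it maps bounded sets of measures supported in a bounded time interval
into relatively compact subsets of $L^1_{loc}$. Put
\[
y^\eps=u^\eps-U\mu_\eps,\qquad J^\eps(s)=\int_{\T}y^\eps(s,x)\,dx.
\]
We have $-L_{a_0}y^\eps\ge0$. So $y^\eps\ge0$, and $J^\eps(s)$ is the mass of
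$-L_{a_0}y^\eps$ on $\{t>s\}$. We make two observations, valid for every $s\in\R$.
\begin{enumerate}
\item[(a)] If $J^\eps(s)$ is bounded along a sequence $\eps\to0$, then a
subsequence of $u^\eps$ converges in $L^1_{loc}$ on $\{t>s\}$. The limit is a
supersolution there.
\item[(b)] If $w$ is a supersolution on $\{t>s\}$, then $w_\eps$ is a classical
supersolution for $\mu_\eps$ on $\{t>s+\eps^2\}$. Hence $u^\eps\le w_\eps$ there.
As $J^\eps$ is nonincreasing, $\limsup_{\eps\to0}J^\eps(s')<\infty$ for $s'>s$.
\end{enumerate}

Suppose that $\liminf_{\eps\to0}J^\eps(s)<\infty$ for all $s>0$. By (a) and (b),
every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges in
$L^1_{loc}(S)$. Each limit is a supersolution and lies below every supersolution.
So the solution $u$ exists and $u^\eps\to u$.

Otherwise $J^\eps(s)\to\infty$ for some $s>0$, and by (b) there is no
supersolution in $S$. The heat kernel on $\T$ is positive, so
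$y^\eps(t,x)\ge c(s-t)J^\eps(s)$ for $t<s$, where $c(\cdot)$ is positive and
continuous. Since $U\mu_\eps$ is bounded in $L^1$ on bounded time intervals, (ii)
follows.

We prove \eqref{ae}. If it fails, there are $\eta>0$ and a set $E\subset S_T$ of
positive Lebesgue measure such that $-L_au\ge\mu+\eta\one_E$ for all $a\in\A$. The
concave equation
\[
\partial_t\psi+\min_{a\in\A}\tr(aD^2\psi)=-\eta\one_E,\qquad
\psi=0\ \text{ for }t\ge T,
\]
has a solution $\psi\ge0$ with $\D\psi\in L^{d+2}_{loc}$ \cite{W,Kr2}. It is not
identically zero in $S$, and $L_a\psi\ge-\eta\one_E$ for all $a$. So $u-\psi$ is a
supersolution, which contradicts the minimality of $u$.

If $\mu\le0$, then $0$ is a supersolution. The remaining assertions follow from
Lemma \ref{necessary}.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $\mu\in\M^+$ be pointwise doubling. The following are equivalent.
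\begin{enumerate}
\item[\rm(i)] $\mu$ is $\B$-diffuse.
\item[\rm(ii)] There is a bounded Borel function $g>0$ such that \eqref{K} holds
for all $\eps\le1/2$ and all processes $X$ as in \eqref{value}.
\item[\rm(iii)] For every $\eta>0$ there is a compact $E\subset S_T$ with
$\mu(S_T\setminus E)<\eta$ such that \eqref{C} with datum $\one_E\mu$ has a
bounded solution.
\item[\rm(iv)] The same as {\rm(iii)}, with the word ``bounded'' omitted.
\end{enumerate}
In particular, if {\rm(ii)}, {\rm(iii)} or {\rm(iv)} holds for one control set
$\A$, it holds for all.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). \emph{Step 1.} The passage from boundedness in measure to
boundedness in a weighted $L^1$ space is a known device; see \cite{Y}. Fix
$\eta>0$. By Proposition \ref{tight} there is $\lambda$ with
$\mu(\{m>\lambda\})\le\eta$ for all $m\in\PP$. The set
\[
\mathcal K=\Big\{f\in L^\infty(\mu):\ 0\le f\le1,\ \int(1-f)\,d\mu\le\eta\Big\}
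\]
is convex and weak$^*$ compact, and it contains $\one_{\{m\le\lambda\}}$ for every
$m\in\PP$. The form $\int mf\,d\mu$ is bilinear and weak$^*$ continuous in $f$,
and $\PP$ is convex. By the minimax theorem \cite{F} there is $f\in\mathcal K$
such that
\[
\sup_{m\in\PP}\int mf\,d\mu\le\lambda\|\mu\|.
\]

\emph{Step 2.} Let $u^\eps\ge0$ be the classical solution with datum
$(f\mu)_\eps$. Since $\PP$ is stable under mollification, Lemma \ref{dual} gives
\[
\int_{\T}u^\eps(-1,x)\,dx\le\sup_{m\in\PP}\int m_\eps f\,d\mu\le\lambda\|\mu\|,
\qquad\eps\le1/2.
\]
By (a) in the proof of Theorem \ref{dich}, there is a supersolution $w\ge0$ on
$\{t>-1\}$ with datum $f\mu$.

\emph{Step 3.} We have $f\mu\le C[w]$. So Lemma \ref{max}, applied to $w$ times
a cutoff in time, shows that $w^*<\infty$ $f\mu$-a.e. By concavity,
\[
-L_a(1-e^{-w_\eps})\ge e^{-w_\eps}(f\mu)_\eps.
\]
If $y\in S_T$, $\eps\le1/4$ and $\delta(z,y)<\eps$, then $w_\eps(z)\le Cw^*(y)$.
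Hence the right side is at least $(e^{-Cw^*}f\mu)_\eps$. Letting $\eps\to0$, we
see that $1-e^{-w}$ is a supersolution on $\{t>-1\}$ with datum $e^{-Cw^*}f\mu$.

\emph{Step 4.} Let $f_k,w_k$ correspond to $\eta=1/k$. Put
\[
g=\sum_{k\ge1}2^{-k}e^{-Cw_k^*}f_k,\qquad
W=\sum_{k\ge1}2^{-k}(1-e^{-w_k}).
\]
Then $g>0$ $\mu$-a.e., and we redefine it on the exceptional set. The function
$W$ is a supersolution with datum $g\mu$, and $0\le W\le1$. By (b) in the proof of
Theorem \ref{dich}, the classical solution with datum $(g\mu)_\eps$ is at most $1$
for $t>-1/2$. By the maximum principle the same holds for earlier times. In view
of \eqref{value}, this is (ii).

(ii)$\Rightarrow$(iii). By \eqref{value} and Theorem \ref{dich}, problem \eqref{C}
with datum $g\mu$ has a solution $u$ with $0\le u\le1$. Choose $k$ and a compact
set $E\subset\{g\ge1/k\}\cap S_T$ with $\mu(S_T\setminus E)<\eta$. Then $ku$ is a
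supersolution for $\one_E\mu$. So the solution for $\one_E\mu$ exists and lies
between $0$ and $k$.

The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i)
follows from Lemma \ref{necessary}.
\end{proof}

\begin{example}\label{product}
For every bounded measure $\nu\ge0$ on $(0,T]$, the function $\nu((t,\infty))$ is
a bounded supersolution with datum $\nu(dt)\,dx$.

Now let $\nu$ be a Cantor measure of dimension $1-\eta$ on a short interval, and
let
\[
\mu=\nu(dt)\,\nu(dx_1)\,dx_2\cdots dx_d.
\]
Then $\mu(Q_r)\le Cr^{d+2-3\eta}$. So for $\eta<1/3$ the linear potential $U\mu$
and its spatial gradient are H\"older continuous. But all coordinate projections
of the support of $\mu$ are null, and by (B3) $\mu$ is $\B$-singular. Hence, for
every $\A$, every nonzero datum $g\mu$ with $g\ge0$ leads to blow-up. The solution
with datum $-\mu$ is identically zero.
\end{example}

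\subsection{Measures on hypersurfaces}

Write $z=(y,x_d)$, where $y=(t,x')\in Y=\R\times\mathbb T^{d-1}$. Let $\Delta_r(y)$
denote the $\delta$-balls in $Y$, and put $Y_T=(0,T]\times\mathbb T^{d-1}$. Let
$\gamma:Y\to\R$ satisfy $|\gamma(y)-\gamma(y')|\le M\delta(y,y')$, where $M\ge1$.
In this subsection constants may depend on $M$.

For a Borel set $B\subset Y$, let $\mu_B$ be the image of Lebesgue measure on $B$
under $y\mapsto(y,\gamma(y))$. It is pointwise doubling. Following Jones
\cite{J}, put
\[
\beta_G(y,r)=\inf_P\ r^{-d-2}\int_{G\cap\Delta_r(y)}|\gamma-P|,
\]
where $P$ runs over the affine functions of $x'$. Always $\beta_G\le C$.

\begin{theorem}\label{graph}
Let $B\subset Y_T$. The measure $\mu_B$ satisfies the conditions of Theorem
\ref{main} if and only if $B$ is covered, up to a null set, by countably many
Borel sets $G\subset Y_T$ such that
\begin{equation}\label{beta}
\int_G\int_0^1\beta_G(y,r)\,\frac{dr}r\,dy<\infty.
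\end{equation}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $G$ satisfy \eqref{beta}. Up to a null set, $G$ is a
countable union of compact sets $G'$, for each of which
$|G\cap\Delta_r(y)|\ge|\Delta_r|/2$ for all $y\in G'$ and all small $r$. Fix such
a set. We construct $v\in\B$ with $\partial_d^2v-\mu_{G'}\in L^1$, which implies
$\mu_{G'}\le[v]$.

Let $r_j=2^{-j}$, $j\ge j_0$, with $j_0$ large. Choose smooth cutoffs
$0\le g_j\le1$ that equal $1$ on $\{\dist(\cdot,G')\le r_j\}$, are supported in
$U_j=\{\dist(\cdot,G')<2r_j\}$, and satisfy $|\nabla g_j|\le Cr_j^{-1}$,
$|\D g_j|\le Cr_j^{-2}$. The derivatives of $g_j$, and $g_j-g_{j-1}$, vanish
outside $Z_j=\{r_j\le\dist(\cdot,G')\le4r_j\}$. Note that $\sum_j|Z_j|<\infty$.

Take a maximal $r_j$-separated set $\{y_i\}\subset G'$. Take a partition of unity
$\{\varphi_i\}$ on $U_j$, subordinate to the balls $\Delta_{4r_j}(y_i)$, with the
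same derivative bounds as $g_j$. Let $P_i$ attain the infimum in
$\beta_G(y_i,20r_j)$, and put $\gamma_j=\sum_i\varphi_iP_i$.

The supremum of an affine function on a ball is controlled by its mean modulus on
any subset of half the measure. Hence $|\gamma_j-\gamma|\le Cr_j$ and
$|\nabla\gamma_j|\le C$ on $U_j$. For the same reason, all affine functions that
enter $\gamma_j$ or $\gamma_{j-1}$ at a point of $\Delta_{4r_j}(y_i)$ differ on
this ball by at most $Cr_j\beta_G(y_i,60r_j)$. So the function
\[
e_j=r_j^{-1}|\gamma_j-\gamma_{j-1}|+|\nabla(\gamma_j-\gamma_{j-1})|
+r_j\big(|\partial_t\gamma_j|+|D^2\gamma_j|\big)
\]
satisfies
\[
\int_{U_j}e_j\le Cr_j^{d+1}\sum_i\beta_G(y_i,60r_j)
\le C\int_G\beta_G(y,61r_j)\,dy.
\]
By \eqref{beta}, $\sum_{j>j_0}\int_{U_j}e_j<\infty$.

Let $k\in C_c^\infty(\R)$ be an even probability density, and put
$k_j=r_j^{-1}k(\cdot/r_j)$. Let $\psi_j$ be the compactly supported function with
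$\psi_j''=k_{j+1}-k_j$. Then $\|\psi_j\|_{L^1}\le Cr_j^2$ and
$\|\psi_j'\|_{L^1}\le Cr_j$. Define
\[
v=\sum_{j\ge j_0}g_j(y)\,\psi_j(x_d-\gamma_j(y)).
\]
Put $\mathbf n_j=(-\nabla\gamma_j,1)$ and
$A_j[k]=g_j\,k(x_d-\gamma_j)\,\mathbf n_j\otimes\mathbf n_j$. The time derivative
of the $j$-th term has $L^1$ norm at most $C|Z_j|+C\int_{U_j}e_j$. The same bound
holds for the difference between its Hessian and $A_j[k_{j+1}]-A_j[k_j]$, and for
$A_{j-1}[k_j]-A_j[k_j]$.

Summing by parts, we find that the Hessian of the $n$-th partial sum equals
$A_n[k_{n+1}]$ plus a sequence converging in $L^1$. The functions $A_n[k_{n+1}]$
are bounded in $L^1$, and their $(d,d)$ entries converge weakly to $\mu_{G'}$. So
$v$ has the required properties.

\emph{Necessity.} Let $v\in\B$. For a.e. $y$ the second derivative of
$f_y=v(y,\cdot)$ is a measure. Let $\kappa(y)$ be its mass at $\gamma(y)$. By (B3),
$\kappa$ is the density of $\partial_d^2v$ with respect to $\mu_Y$.

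We claim that the density $b$ of each $\D v$ with respect to $\mu_Y$ vanishes a.e.
on $\{\kappa=0\}$. For a.e. $y_0$ in this set, with $z_0=(y_0,\gamma(y_0))$, both
$|\partial_d^2v|(Q_r(z_0))$ and $|\D v-b(y_0)\mu_Y|(Q_r(z_0))$ are $o(r^{d+1})$.
Choose $\zeta\in C_c^\infty(\R^{1+d})$ of the form $\phi(y)\omega(x_d)$, where
$\phi$ is supported in $\Delta_1(0)$, $\int\phi=1$, and $\omega''=1$ on $[-M,M]$.
Rescale it parabolically to the radius $r$ around $z_0$ and multiply it by $r^2$.
For the resulting function $\zeta^r$,
\[
\int\partial_d^2\zeta^r\,d(\D v)=\pm\int\D\zeta^r\,d(\partial_d^2v).
\]
This reads $b(y_0)r^{d+1}=o(r^{d+1})$, which proves the claim.

So if $\mu_B$ is $\B$-diffuse, then $B$ is covered a.e. by the sets
$\{\kappa\ne0\}$ of countably many $v\in\B$. Each of these is covered a.e. by
countably many sets $G\subset Y_T$ for which there are $\eta,r_0>0$ with
\begin{equation}\label{G}
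|\kappa(y)|\ge\eta,\qquad
|f_y''|\big(\{0<|\xi-\gamma(y)|\le C_1r_0\}\big)\le c_1\eta\qquad(y\in G).
\end{equation}
Here $C_1=2M+2$, and $c_1$ is a small constant. We verify \eqref{beta} for such
a set $G$.

Fix $y_0\in G$ and $r\le r_0$. Put $J^\pm=\gamma(y_0)\pm[(M+1)r,(M+2)r]$ and
$W^\pm=\Delta_r(y_0)\times J^\pm$. On $W^\pm$ we have
$r\le|x_d-\gamma(y)|\le C_1r$. Let $P^\pm$ be given by (B2) on $W^\pm$, and write
$P^+-P^-=\alpha x_d-P(x')$. For $y\in G\cap\Delta_r(y_0)$ put
\[
p(y)=\int_{|\xi-\gamma(y)|\le C_1r}|\xi-\gamma(y)|\,|f_y''|(d\xi),\qquad
q(y)=\frac1r\sum_\pm\int_{J^\pm}|v-P^\pm|\,dx_d.
\]
Let $\ell^\pm$ be the $L^2(J^\pm)$-projection of $f_y$ onto affine functions.
Taylor's formula on either side of $\gamma(y)$ gives
\[
|\ell^\pm(\gamma(y))-f_y(\gamma(y))|\le Cp(y),\qquad
|(\ell^+-\ell^-)'-\kappa(y)|\le Cc_1\eta\le\eta/2.
\]
The function $\ell^\pm-P^\pm(y,\cdot)$ is the projection of $f_y-P^\pm(y,\cdot)$.
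So it is at most $Cq(y)$ at $\gamma(y)$, and its slope is at most $Cq(y)/r$.
Therefore
\[
|\alpha\gamma(y)-P(x')|\le C(p(y)+q(y)),\qquad|\alpha|\ge\eta/2-Cq(y)/r.
\]
If $|\alpha|\ge\eta/4$, we approximate $\gamma$ by $P/\alpha$. Otherwise
$q(y)\ge c\eta r$ for all these $y$, and we approximate $\gamma$ by the constant
$\gamma(y_0)$. In both cases the error is at most $C(p+q)/\eta$. By (B2) and (B3),
\[
\eta\,\beta_G(y_0,r)\le Cr^{-d-2}
\int_{\{y\in\Delta_r(y_0),\ |x_d-\gamma(y)|\le C_1r\}}|x_d-\gamma(y)|\,d[v].
\]
Integrate with respect to $dy_0\,dr/r$ over $G\times(0,r_0)$. By Fubini's theorem
the right side gives at most $C\|[v]\|$. This proves \eqref{beta}.
\end{proof}

\begin{example}
Condition \eqref{beta} holds with $G=Y_T$ for the parabolic $C^{1,\alpha}$
interfaces of \cite{JS}. It fails for the $\frac12$-H\"older function
\[
\gamma(t,x')=\sum_{k\ge1}100^{-k}\cos(100^{2k}t).
\]
On one period of the $k$-th term, the sum of the other terms oscillates by less
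than $100^{-k}/10$. So at every density point of a set $G$ we have
$\beta_G(y,r)\ge c$ for $2\le100^kr\le4$ and all large $k$. Hence \eqref{beta}
fails whenever $|G|>0$, and every nonzero datum $g\mu_{Y_T}$ with $g\ge0$ leads
to blow-up.
\end{example}

\section{Obstacle problem}

Let $h\in L^1(S_T)$, extended by zero. No regularity of $h$ is assumed.

\begin{definition}
The \emph{solution} of \eqref{O} is the least supersolution $w$ of \eqref{C} in
$S$ such that $w\ge h$ a.e., if there is one.
\end{definition}

Take any sequences $\eps_k\to0$ and $n_k\to\infty$. Let $u^k$ be the classical
solution \cite{Kr2,W} of the penalized equation
\[
\partial_tu^k+F(D^2u^k)=-\mu_{\eps_k}-n_k(u^k-h_{\eps_k})^-
\]
that vanishes for large $t$.

\begin{theorem}\label{obst}
For $\mu\in\M$ exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{O} has a solution $u$, and $u^k\to u$ in
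$L^1_{loc}(S)$. The derivatives $\partial_tu$ and $D^2u$ are measures satisfying
\eqref{BH}. The $\B$-singular part of $\mu^-$ has no effect on $u$.
\item[\rm(ii)] No supersolution lies above $h$, and for some $s>0$ we have
$u^k\to+\infty$ in measure on $(0,s)\times\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $y^k=u^k-U\mu_{\eps_k}$ and $J^k(s)=\int y^k(s,x)\,dx$. Then
$-L_{a_0}y^k\ge n_k(u^k-h_{\eps_k})^-\ge0$, and so
\[
\int_{\{t>s\}}(u^k-h_{\eps_k})^-\le J^k(s)/n_k.
\]
Hence observation (a) in the proof of Theorem \ref{dich} holds, and the limit lies
above $h$. If $w\ge h$ is a supersolution, then $w_{\eps_k}\ge h_{\eps_k}$. So
$w_{\eps_k}$ is a supersolution of the penalized equation, and observation (b)
holds for such $w$. The dichotomy follows from (a) and (b) as before. The other
assertions in (i) follow from Lemma \ref{necessary}.
\end{proof}

\begin{corollary}
Let $h$ be bounded above and let $\mu\in\M$.
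\begin{enumerate}
\item[\rm(i)] If $\mu\le0$, then \eqref{O} has a solution $u$, and
$[u](S)\le C(\sup h^++\|\mu\|)$.
\item[\rm(ii)] If $\mu^+$ is not $\B$-diffuse, then \eqref{O} has no solution.
\item[\rm(iii)] Let $\mu^+$ be pointwise doubling. Then $\mu^+$ is $\B$-diffuse
if and only if, for every $\eta>0$, there is a compact set $E$ with
$\mu^+(S_T\setminus E)<\eta$ such that \eqref{O} with datum $\one_E\mu^+-\mu^-$
has a solution.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $w\ge0$ be a supersolution for the positive part of the datum. Then
$w+(\sup h^+)\one_{\{t\le T\}}$ is a supersolution for the whole datum, and it
lies above $h$. Taking $w=0$ and using \eqref{BH} gives (i). Taking $w$ from
Theorem \ref{main} gives the existence in (iii). The rest follows from Lemma
\ref{necessary}.
\end{proof}

\end{document}
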